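\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}

\newcommand{\poa}{\mathrm{PoA}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\core}{\mathrm{core}}
\newcommand{\cert}{\mathcal{CERT}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\title{Near-Optimal Coordination Mechanisms for Identical Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study coordination mechanisms for $n$ selfish jobs on $m$ identical machines. Each job picks a machine so as to finish early, and each machine schedules its own jobs without seeing any others. The best known Price of Anarchy (PoA) for the makespan has been $\frac43-\frac1{3m}$ ever since Christodoulou, Koutsoupias and Nanavati introduced the model in 2004. We show that, for pure equilibria and many machines, the loss can be made arbitrarily small. For every $\eps>0$ there is a constant $K$ such that, given $n$, a range $[1,W]$ of job sizes and $m\geq(K\log W)^K$ machines, some deterministic mechanism always has a pure Nash equilibrium, and \emph{all} its pure equilibria are within a factor of $1+\eps$ of the optimum, delays included.

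The proof uses the freedom to permute the machines of a schedule as a means of communication. In every equilibrium of our mechanism, all machines read the same short certificate of near-optimality off the identities of their own jobs, and each of them checks one part of it.
\end{abstract}

\section{Introduction}

The \emph{Price of Anarchy (PoA)} originates in the work of Koutsoupias and Papadimitriou~\cite{KP99}, who asked how much the makespan of a system of parallel machines suffers when every job chooses its machine selfishly. The answer depends on the way in which a machine serves the jobs that have chosen it. Christodoulou, Koutsoupias and Nanavati~\cite{CKN09} turned this dependence into a design problem. A \emph{coordination mechanism} fixes a scheduling policy for each machine before the job sizes are known. A policy may reorder and delay the jobs on its machine, but it has no information about the other machines and cannot use money.

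The first problem to be studied in this framework was makespan minimization on identical machines. It was shown in~\cite{CKN09} that serving the longest job first, with small delays to break ties, gives a PoA of $\frac43-\frac1{3m}$ on $m$ machines. The equilibrium of this mechanism is the schedule of Graham's LPT algorithm~\cite{Graham69}. A large literature on other machine models has followed but, to the best of our knowledge, no better bound has been published for the original problem.

This is in sharp contrast with the centralized version of the problem, which has an approximation scheme~\cite{HS87}. There are good reasons to expect a gap. An approximation scheme examines the whole instance and rearranges many machines at once. An equilibrium, on the other hand, only has to withstand moves of a single job, and such a move is evaluated by two machines that know nothing about the rest of the system. This leads to the following question:
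\begin{quote}
\emph{``Must local scheduling policies on identical machines lose a constant factor, or can their Price of Anarchy be brought arbitrarily close to $1$?''}
\end{quote}

\subsection{Our Contributions}

\paragraph{A Price of Anarchy of $1+\eps$:} We show that no constant factor has to be lost. For every $\eps>0$ there is a constant $K$ with the following property. For any number $n$ of jobs, any range $[1,W]$ of sizes and any $m\geq(K\log W)^K$, there is a deterministic coordination mechanism that always has a pure Nash equilibrium and whose pure PoA is at most $1+\eps$ (Theorem~\ref{thm:main}). Thus the sizes may be as large as $2^{m^c}$, for a constant $c=c(\eps)>0$. For comparison, the longest-first policy already attains its bound of $\frac43-\frac1{3m}$ for $n=2m+1$ and $W=2$~\cite{Graham69}.

\paragraph{Equilibria that certify themselves:} The proof has three parts. In Section~\ref{sec:cert} we show that every instance has a good schedule whose quality is witnessed by a short certificate, which the machines can check one by one. A machine has to learn this certificate from somewhere, and all it sees is its own set of jobs. In Section~\ref{sec:labels} we show that this is enough. We fix a table that translates sets of job identities into labels, in such a way that the schedule can be rearranged to show any desired certificate to all machines. Finally, in Section~\ref{sec:mech} we design completion times under which some job wants to move unless all machines read the same label and all checks succeed.

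\paragraph{Scope:} We work with pure equilibria and with policies that may use job identities, preemption and idle time, as in~\cite{AJM08,Car13}. Our mechanism takes $n$ and $W$ as parameters, in addition to $m$, and it needs many machines; we give no explicit bound on $K$. The mechanism of~\cite{CKN09} needs neither $n$ nor $W$, and its guarantee holds for every $m$ and for mixed equilibria too. We return to these points in Section~\ref{sec:discussion}.

\subsection{Related Work}

\subsubsection{Identical Machines}

If all jobs on a machine finish together, at a time equal to its load, the pure PoA is $2-\frac2{m+1}$~\cite{FH79}. Immorlica et al.~\cite{ILMS09} analyze this policy together with the shortest-first, longest-first and random-order policies, and longest-first is the best of the four on identical machines. Mixing shortest-first and longest-first machines does not improve on it~\cite{LLP11}; see~\cite{Zhang26} for recent work on such mixtures. Kollias~\cite{Kollias13} proves lower bounds for mixed equilibria, and concludes that preemption or delays are needed in order to improve on~\cite{CKN09}.

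\subsubsection{Other Models}

For unrelated machines, mechanisms with logarithmic or polylogarithmic PoA were given by Azar, Jain and Mirrokni~\cite{AJM08} and by Caragiannis~\cite{Car13}. Abed and Huang~\cite{AH12} prove a lower bound of $\Omega(\log m/\log\log m)$ for symmetric policies that satisfy an independence condition. The mechanisms in these papers use job identities, if at all, to put the jobs in order. Ours uses them to carry information. Wang and Zhang~\cite{WZ22} raise the analogous question of a PoA close to $1$ for cost-sharing rules in selfish bin packing.

\subsubsection{Techniques}

Our rounding of sizes follows the approach of Hochbaum and Shmoys~\cite{HS87}. The observation that an improvable schedule can be improved on boundedly many machines is of the kind that underlies Graver's test sets~\cite{Graver75}. Certifying a global property by local checks is the subject of proof labeling schemes~\cite{KKP10}, although there the labels are handed to the nodes, whereas our machines have no memory in which to keep them. The plan of making consensus stable and all other profiles unstable goes back to Maskin's work on Nash implementation~\cite{Maskin99}. The repair step in Section~\ref{sec:labels} is in the spirit of the absorbing method~\cite{RRS06}.

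\section{Model and Notation}
\label{sec:model}

We write $[k]=\{1,\dots,k\}$, and $\log$ denotes the binary logarithm. There is a set $[n]$ of \emph{jobs} and a set $[m]$ of identical \emph{machines}. Job $i$ has a \emph{size} $w_i\in[1,W]$, where $W\geq2$. For $U\subseteq[n]$ let $w(U)=\sum_{i\in U}w_i$. An \emph{assignment} is a partition $S=(S_1,\dots,S_m)$ of the jobs into possibly empty sets, and the optimal makespan is $\opt=\min_S\max_j w(S_j)$.

\begin{definition}[Coordination mechanism]
A \emph{coordination mechanism} for $(n,m,W)$ specifies a completion time $c_j(i,U)$ for every machine $j$, every set $U\subseteq[n]$ and every job $i\in U$. This time may depend on the identities and sizes of the jobs in $U$, but not on any other job. It must be \emph{feasible}: for every $i\in U$,
\begin{equation}\label{eq:feasible}
\sum_{i'\in U\,:\,c_j(i',U)\leq c_j(i,U)}w_{i'}\;\leq\;c_j(i,U).
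\end{equation}
\end{definition}

Condition~\eqref{eq:feasible} says that the completion times can be realized on one machine with preemption and idle time (see~\cite{Car13}). The \emph{cost} of a job $i\in S_j$ is $c_j(i,S_j)$. The assignment $S$ is a \emph{(pure Nash) equilibrium} if
\[
c_j(i,S_j)\leq c_{j'}(i,S_{j'}\cup\{i\})\qquad\text{for all } j\neq j' \text{ and } i\in S_j .
\]
The social cost $\cost(S)$ is the largest cost of any job, so that all delays are charged to the mechanism. The \emph{Price of Anarchy} is the supremum of $\cost(S)/\opt$ over all size profiles in $[1,W]^n$ and all their equilibria $S$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there is a constant $K$ such that, for all $n\geq1$, $W\geq2$ and $m\geq(K\log W)^K$, there is a coordination mechanism for $(n,m,W)$ that has an equilibrium for every size profile and satisfies $\poa\leq1+\eps$.
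\end{theorem}

By letting $\eps$ tend to $0$ slowly, we obtain:

\begin{corollary}
If $\log W=m^{o(1)}$, then the best Price of Anarchy of a mechanism that always has an equilibrium tends to $1$ as $m\to\infty$, uniformly in $n$.
\end{corollary}

\subsection{Conventions}

The case $n\leq m$ is trivial: under $c_j(i,U)=w(U)$, the equilibria are exactly the assignments with at most one job per machine. From now on we assume that $n>m$. We fix
\[
\delta=\frac1{\lceil30/\eps\rceil},\qquad C=\frac1{\delta^2}+\frac1\delta+2,\qquad N=\min\Bigl\{n,\Bigl(1+\frac1\delta\Bigr)m\Bigr\}.
\]
Note that $m<N\leq2m/\delta$. The jobs in $[N]$ are the \emph{core jobs}, and $\core(U)=U\cap[N]$. These are the only jobs whose identities will matter. All constants, including those hidden in asymptotic notation, depend only on $\delta$. Since $m\geq K^K$, we may take $m$ to be larger than any such constant.

The \emph{rounded size} $q_i$ is the largest integer power of $1+\delta$ that does not exceed $w_i$. There are $G=O(\log W)$ possible rounded sizes. We write $q(U)=\sum_{i\in U}q_i$, and $\opt_q\leq\opt$ for the optimal makespan under the rounded sizes. A \emph{level} is an integer power of $1+\delta$ in $[n/m,\,4nW/m]$. The set $\cT$ of levels has $O(\log W)$ elements. Since $n/m\leq\opt_q\leq nW/m+W\leq2nW/m$, the smallest power of $1+\delta$ that is at least $\opt_q$ is a level.

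\section{Short Certificates of Near-Optimality}
\label{sec:cert}

Our first goal is a proof of the statement ``$\opt$ is not much smaller than $T$'' that can be checked one machine at a time. Apart from the level $T$, the proof will have constant size. We begin with a coarse description of the contents of a machine.

\begin{definition}[Patterns]
An \emph{item} is either a \emph{large item}, whose size is an integer power of $1+\delta$ in $(\delta,1]$, or a \emph{block}, whose size is $\delta$. A \emph{pattern} is a multiset of items of total size at most $1$, and $\cP$ denotes the finite set of patterns. A list of $r$ patterns is \emph{compressible} if all its items can be packed into $r$ bins of capacity $1-6\delta$.
\end{definition}

At level $T$, a job $i$ is \emph{large} if $q_i>\delta T$ and \emph{small} otherwise. A set $U$ of jobs \emph{covers} a pattern $\pi$ at level $T$ if
\begin{itemize}
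\item for every $x$, the number of jobs of rounded size $xT$ in $U$ is at least the number of large items of size $x$ in $\pi$, and
\item the total rounded size of the small jobs of $U$ is at least $\delta T$ times the number of blocks in $\pi$.
\end{itemize}
If $q(U)\leq T$, then \emph{the pattern of $U$} has an item of size $q_i/T$ for each large job $i\in U$, and $\lfloor v/(\delta T)\rfloor$ blocks, where $v$ is the total rounded size of the small jobs of $U$. Such a set covers its own pattern.

We identify a list of patterns with its vector $z\in\mathbb Z_{\geq0}^{\cP}$ of multiplicities. For $\pi\in\cP$, let $\cU_\pi$ be the set of compressible lists that contain $\pi$. By Dickson's lemma~\cite{Dickson13}, every subset of $\mathbb Z_{\geq0}^{\cP}$ has finitely many minimal elements in the coordinatewise order. Let $B\geq1$ be an integer that bounds all entries of all minimal elements of the sets $\cU_\pi$, and put $R=B|\cP|+1$. This constant depends only on $\delta$.

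\begin{definition}[Certificates]
A \emph{certificate} is a tuple $\kappa=(\pi_1,\dots,\pi_R;\cA)$, with $\pi_r\in\cP$ and $\cA\subseteq\cP$, such that no list formed by $\pi_1,\dots,\pi_R$ and any number of further patterns from $\cA$ is compressible. The finite set of certificates is denoted by $\cK$. A partition $(U_1,\dots,U_m)$ of the jobs \emph{satisfies} $(T,\kappa)$ if, at level $T$, the set $U_r$ covers $\pi_r$ for each $r\in[R]$, and each of the other sets covers some pattern in $\cA$.
\end{definition}

Informally, a certificate describes $R$ exceptional machines and lists the patterns that are allowed elsewhere. It does not say how often each allowed pattern occurs, which is something that no single machine could check. The next two lemmas show that certificates prove lower bounds, and that a good certificate always exists.

\begin{lemma}\label{lem:sound}
If some partition of the jobs satisfies $(T,\kappa)$, then $\opt>(1-7\delta)T$.
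\end{lemma}

\begin{proof}
Otherwise $\opt_q\leq(1-7\delta)T$. By Lemma~\ref{lem:round}(a) (see the appendix), the items of the $m$ covered patterns then fit into $m$ bins of capacity $1-6\delta$. This contradicts the definition of a certificate.
\end{proof}

\begin{lemma}\label{lem:complete}
For every size profile there are a level $T$, a certificate $\kappa$ and a partition $(U_1,\dots,U_m)$ that satisfies $(T,\kappa)$, such that for every $a\in[m]$
\[
q(U_a)\leq(1+3\delta)T\qquad\text{and}\qquad1\leq|\core(U_a)|\leq C.
\]
\end{lemma}

\begin{proof}
Let $T$ be the smallest power of $1+\delta$ that is at least $\opt_q$. Then $\opt_q>(1-\delta)T$.

We first set aside some core jobs, which we will distribute evenly at the end. Fewer than $m/\delta$ jobs are large. Hence, if $N=(1+1/\delta)m$, there are at least $m$ small core jobs, and we let $D_1$ consist of $m$ of them. Otherwise all jobs are core jobs, and we let $D_1=\emptyset$. Let $D_2$ be the set of core jobs outside $D_1$ whose rounded size is at most $\delta^2T$. If we deal out $D_1$ and $D_2$ in round-robin fashion, each machine receives at most one job of $D_1$ and at most $1+1/\delta$ jobs of $D_2$. Its rounded load grows by at most $3\delta T$.

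Let $J=[n]\setminus(D_1\cup D_2)$. In an assignment of $J$, call a machine \emph{heavy} if its rounded load exceeds $(1-4\delta)T$. Every assignment of $J$ has a heavy machine, since otherwise $\opt_q\leq(1-\delta)T$. Among the assignments of $J$ with all rounded loads at most $T$, choose $(V_1,\dots,V_m)$ with the fewest heavy machines and, subject to this, the fewest empty ones. Let $z^*$ be the list of its patterns, and let $\cA=\{\pi:z^*_\pi\geq B\}$. Fewer than $B|\cP|$ machines have a pattern outside $\cA$. We can therefore number the machines so that machine $1$ is heavy and all machines after the first $R$ have patterns in $\cA$. Let $\pi_r$ be the pattern of $V_r$, for $r\in[R]$.

\begin{claim}
The tuple $\kappa=(\pi_1,\dots,\pi_R;\cA)$ is a certificate.
\end{claim}

\begin{proof}
Suppose that a list $z$, formed by $\pi_1,\dots,\pi_R$ and further patterns from $\cA$, is compressible. Then $z\in\cU_{\pi_1}$, so $z\geq z^0$ for some minimal element $z^0$ of $\cU_{\pi_1}$. For $\pi\notin\cA$ we have $z^0_\pi\leq z_\pi\leq z^*_\pi$, and for $\pi\in\cA$ we have $z^0_\pi\leq B\leq z^*_\pi$. Hence $z^0$ is the list of patterns of some set of machines. Since $z^0$ contains $\pi_1$, we can choose this set to include machine $1$. By Lemma~\ref{lem:round}(b), the jobs of these machines can be redistributed among them with rounded loads at most $(1-4\delta)T$. This reduces the number of heavy machines, a contradiction.
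\end{proof}

Now deal out $D_1$ and $D_2$, beginning with the empty machines, and call the resulting sets $U_a\supseteq V_a$. Adding jobs preserves covering, so $(U_1,\dots,U_m)$ satisfies $(T,\kappa)$. Also, $q(U_a)\leq(1+3\delta)T$. Each core job of $V_a$ has rounded size above $\delta^2T$, so $|\core(U_a)|\leq1/\delta^2+1+(1+1/\delta)=C$.

It remains to see that no core is empty. This is clear if $D_1\neq\emptyset$. Otherwise all jobs are core jobs, and we need only consider the case in which some $V_a$ is empty. Then every $V_{a'}$ has at most one job. Indeed, moving one of several jobs to the empty machine would reduce the number of empty machines, and it would not increase the number of heavy ones, because $2(1-4\delta)T>T$. So there are $m-|J|<n-|J|=|D_2|$ empty machines, and each receives a job of $D_2$.
\end{proof}

\section{Writing a Certificate into an Assignment}
\label{sec:labels}

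The partition of Lemma~\ref{lem:complete} can be placed on the machines in any order, and jobs of equal rounded size can be exchanged. In this section we use this freedom to tell every machine the pair $(T,\kappa)$.

A \emph{label} is a triple $\lambda=(T,\kappa,\mu)\in\cT\times\cK\times[M]$, where the number $M$ of copies will be fixed below. Each label $\lambda$ is given $R$ machines $d(\lambda,1),\dots,d(\lambda,R)$, called its \emph{seats}, on which its exceptional sets are to be placed. All seats of all labels are distinct.

\begin{definition}[Tables]
A \emph{table} $h$ assigns to every machine $j$ and every set $A\subseteq[N]$ with $1\leq|A|\leq C$ an entry $h(j,A)$, which is a label or one of the symbols $\mathsf{bar}$ and $\mathsf{blank}$. The set $A$ \emph{carries} the label $\lambda$ on machine $j$ if $h(j,A)=\lambda$ and $h(j,A')=\mathsf{blank}$ for all nonempty $A'\subsetneq A$. The empty set and sets of more than $C$ jobs carry no label. A core job $i$ is \emph{barred} on $j$ if $h(j,\{i\})=\mathsf{bar}$, and \emph{blank} on $j$ if $h(j,\{i\})=\mathsf{blank}$.
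\end{definition}

If $A$ carries a label on $j$, then no proper superset of $A$ does, so a deviating job cannot create a new label by joining $A$. Moreover, $A$ contains no job that is barred on $j$, so the machine can recognize a barred job as a newcomer.

\begin{lemma}[Labeling]\label{lem:table}
If $K$ is large enough, there are a number $M$, a choice of seats, an integer $s\geq2$ and a table $h$, all independent of the job sizes, with the following properties.
\begin{enumerate}
\item[(a)] Every core job is blank on at least $3m/4$ machines, and at least $3N/4$ core jobs are blank on each machine.
\item[(b)] Every core job is barred on at least $s$ machines, and more than $Cs$ core jobs are barred on each machine. For any $s$ core jobs and any $s$ machines, one of the jobs is barred on one of the machines.
\item[(c)] Consider any size profile, any $(T,\kappa)\in\cT\times\cK$ and any partition $(U_1,\dots,U_m)$ with $1\leq|\core(U_a)|\leq C$ for all $a$. Then there are a label $\lambda=(T,\kappa,\mu)$, an assignment $S$ and a bijection $\varphi:[m]\to[m]$ such that
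\begin{itemize}
\item $\varphi(r)=d(\lambda,r)$ for all $r\in[R]$,
\item $S_{\varphi(a)}$ and $U_a$ have the same multiset of rounded sizes, for all $a$, and
\item $\core(S_j)$ carries $\lambda$ on $j$, for all $j$.
\end{itemize}
\end{enumerate}
\end{lemma}

We will choose the table at random. The difficulty in (c) is that the sizes are chosen after the table, so there may be a machine on which none of the $m$ given sets carries the desired label. We deal with this in one of two ways. If $n$ is close to $m$, then almost all jobs are alone in their sets, and there is no such machine. Otherwise many sets have several core jobs, and we can build a suitable set by exchanging jobs among them.

\begin{proof}
\emph{Parameters.} For a density $p>0$ define
\[
M(p)=\Bigl\lceil(2/p)^R\ln\bigl(N^{CR+1}|\cT||\cK|\bigr)\Bigr\rceil,\qquad Q(p)=|\cT||\cK|M(p),\qquad\rho(p)=\frac{p}{2Q(p)}.
\]
Let $p_0=2^{-C}/24$ and $\beta=\rho(p_0)/8$, and set
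\begin{equation}\label{eq:p}
p=\begin{cases}
p_0,&\text{if } n-m\leq\beta m,\\[1mm]
\min\Bigl\{p_0,\ \dfrac{\beta\delta}{100\,C\,(G+1)^C}\Bigr\},&\text{otherwise.}
\end{cases}
\end{equation}
Write $M$, $Q$ and $\rho$ for the corresponding values, so that $Q$ is the number of labels. Each of $|\cT|$, $G$ and $\ln N$ is $O(\log(mW))$, while $|\cK|$, $C$ and $R$ are constants. In both cases, therefore, $Q$ and $1/\rho$ are at most $(\log(mW))^{O(1)}$. Since $\log W\leq m^{1/K}$, for $K$ large enough we have
\[
Q\leq m^{1/10}\qquad\text{and}\qquad p\geq\rho\geq m^{-1/10}.
\]
In particular $QR\leq m$, so distinct seats can be chosen. Let $s$ be a prime with $m^{1/3}\leq s\leq2m^{1/3}$. We may assume that $s>C$.

\medskip
\emph{The random table.} Draw all entries independently. An entry $h(j,A)$ equals each label with probability $p/Q$, and equals $\mathsf{bar}$ with probability $p$. If $j$ is a seat of $\lambda$, the probability of $\lambda$ is increased by $p$. With the remaining probability, which is at least $1-3p$, the entry is $\mathsf{blank}$.

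Call $A\subseteq[N]$ \emph{admissible} if $1\leq|A|\leq C$; there are at most $N^C$ admissible sets. Since $3p\cdot2^C\leq1/8$, an admissible set carries a given label on a given machine with probability at least $\rho$. On a seat of that label, the probability is at least $p/2$. Such events depend on disjoint sets of entries when the machines are different or the sets are disjoint.

\begin{claim}\label{claim:random}
With probability $1-o(1)$, all of the following hold.
\begin{enumerate}
\item[(E1)] Every core job is blank on at least $3m/4$ machines and barred on at least $pm/2$ machines. On every machine, at most $6pN$ core jobs are not blank and at least $pN/2$ are barred. Every admissible set carries each label on at least $\rho m/2$ machines. On every machine, each label is carried by at least $\rho N/2$ singletons.
\item[(E2)] For any label, any $s$ machines and any $s$ disjoint admissible sets, one of the sets carries the label on one of the machines. For any $s$ machines and any $s$ core jobs, one of the jobs is barred on one of the machines.
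\item[(E3)] For any $(T,\kappa)$ and any admissible sets $A_1,\dots,A_R$, there is a label $\lambda=(T,\kappa,\mu)$ such that $A_r$ carries $\lambda$ on $d(\lambda,r)$ for all $r\in[R]$.
\item[(E4)] Let $j$ be a machine, $\lambda$ a label and $2\leq k\leq C$. If $I_1,\dots,I_k$ are disjoint sets, each consisting of $s$ core jobs that are blank on $j$, then some set $\{i_1,\dots,i_k\}$ with $i_\ell\in I_\ell$ carries $\lambda$ on $j$.
\end{enumerate}
\end{claim}

\begin{proof}
Property (E1) consists of $m^{O(1)}$ statements about sums of independent indicators. By the Chernoff bound, each fails with probability $e^{-\Omega(\rho m)}$.

Property (E2) consists of $e^{O(s\log m)}$ statements. Each concerns $s^2$ independent events of probability at least $\rho$, and so fails with probability at most $e^{-\rho s^2}$. The union bound applies because $\rho s\geq m^{7/30}$.

For (E3), fix $(T,\kappa)$ and the sets. The $M$ copies use different seats, so they succeed independently, each with probability at least $(p/2)^R$. They all fail with probability at most $(N^{CR+1}|\cT||\cK|)^{-1}$. Summing over all choices gives at most $1/N$.

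For (E4), condition on the entries of all singletons, and fix $j$, $\lambda$ and $I_1,\dots,I_k$. Identify each $I_\ell$ with $\mathbb Z_s$. For $(a,b)\in\mathbb Z_s^2$, consider the set that takes the element $a+b\ell$ from $I_\ell$, for each $\ell\in[k]$. As $s>k$ is prime, any two of these $s^2$ sets share at most one job. Whether such a set carries $\lambda$ now depends only on the entries of its subsets with at least two jobs. The $s^2$ events are thus independent, and each has probability at least $\rho$. They all fail with probability at most $e^{-\rho s^2}$, and there are again $e^{O(s\log m)}$ choices.
\end{proof}

Fix a table as in Claim~\ref{claim:random}. Properties (a) and (b) follow from (E1) and (E2), because $6p\leq1/4$ and $pm/2>Cs$.

\medskip
\emph{Proof of (c).} We say that a set of jobs carries a label if its core does. By (E3), there is a label $\lambda=(T,\kappa,\mu)$ such that $U_r$ carries $\lambda$ on $d(\lambda,r)$ for all $r\in[R]$. Place these sets on these seats, and call the other $m-R$ sets and the other $m-R$ machines \emph{ordinary}. An ordinary machine is \emph{poor} if fewer than $(C+1)s$ ordinary sets carry $\lambda$ on it.

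There are fewer than $s$ poor machines. Indeed, given $s$ poor machines, at most $(C+1)s^2=O(m^{2/3})$ ordinary sets carry $\lambda$ on any of them. This leaves at least $s$ ordinary sets that carry $\lambda$ on none of them, contrary to (E2). We now take care of the poor machines.

\smallskip
\underline{Case 1:} $n-m\leq\beta m$. Then $N=n$ and $\beta=\rho/8$. No set $U_a$ is empty, so at most $2(n-m)\leq\rho m/4$ jobs share their set with another job. By (E1), on every machine at least $\rho m/2-\rho m/4-R\geq(C+1)s$ ordinary sets are singletons that carry $\lambda$. So there are no poor machines.

\smallskip
\underline{Case 2:} $n-m>\beta m$. Then $\sum_a(|\core(U_a)|-1)=N-m\geq\beta m$. Hence at least $\beta m/C-R\geq\beta m/(2C)$ ordinary sets have two or more core jobs. There are at most $(G+1)^C$ possibilities for the multiset of rounded sizes of a core. By~\eqref{eq:p}, we can thus find a family $\mathcal F$ of at least
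\[
\frac{\beta m}{2C(G+1)^C}\;\geq\;\frac{50pm}{\delta}\;\geq\;25pN
\]
ordinary sets whose cores all have the same multiset of $k\geq2$ rounded sizes. Number the core jobs of each set in $\mathcal F$ from $1$ to $k$ in order of rounded size, so that jobs with the same number have the same rounded size.

We treat the poor machines one by one. Each will \emph{touch} at most $C$ sets of $\mathcal F$, so at most $Cs$ sets are ever touched. Let $j$ be the next poor machine. For each $\ell\in[k]$, the untouched sets of $\mathcal F$ contain at least $25pN-Cs-6pN\geq s$ jobs with number $\ell$ that are blank on $j$. Let $I_\ell$ consist of $s$ of them, and let $\{i_1,\dots,i_k\}$ be the set given by (E4). Take the set $U\in\mathcal F$ that contains $i_1$ and, for $\ell=2,\dots,k$, exchange its job with number $\ell$ for $i_\ell$. This touches only the sets that contained $i_1,\dots,i_k$, and it preserves the multiset of rounded sizes and the number of core jobs of each. Now $U$ carries $\lambda$ on $j$, and we place it there.

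\smallskip
In both cases we are left with equally many unplaced sets and unused machines, and none of these machines is poor. Join a set to a machine if it carries $\lambda$ there. Every machine is joined to at least $(C+1)s-Cs=s$ untouched sets. By (E1), every set is joined to at least $\rho m/2-R-s\geq s$ machines. By (E2), there is an edge between any $s$ sets and any $s$ machines. Lemma~\ref{lem:hall} now gives a perfect matching, which completes $S$ and $\varphi$.
\end{proof}

\section{A Near-Optimal Mechanism}
\label{sec:mech}

Fix the seats and the table of Lemma~\ref{lem:table}. Give each label $\lambda=(T,\kappa,\mu)$ a \emph{deadline}
\[
\theta(\lambda)\in\bigl((1+5\delta)T,\ (1+6\delta)T\bigr],
\]
in such a way that different labels have different deadlines. For a set $U$ of jobs, define the \emph{penalty} $Z(U)=8nW(2n-|U|)$. It exceeds every deadline as well as $w([n])$, and it strictly decreases when a job is added to $U$.

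\begin{definition}[Valid sets]
Let $\lambda=(T,\kappa,\mu)$ be a label with $\kappa=(\pi_1,\dots,\pi_R;\cA)$. A set $U$ is \emph{$\lambda$-valid} on machine $j$ if
\begin{enumerate}
\item[(i)] $\core(U)$ carries $\lambda$ on $j$,
\item[(ii)] $w(U)<\theta(\lambda)$, and
\item[(iii)] at level $T$, the set $U$ covers $\pi_r$ if $j=d(\lambda,r)$, and covers some pattern in $\cA$ if $j$ is not a seat of $\lambda$.
\end{enumerate}
It is \emph{valid} on $j$ if it is $\lambda$-valid for some (necessarily unique) $\lambda$.
\end{definition}

\begin{definition}[The certifying mechanism ($\cert$)]
Machine $j$ schedules a set $U$ as follows, where validity, bars and blanks refer to machine $j$.
\begin{enumerate}
\item[(R1)] If $U$ is $\lambda$-valid, then all its jobs finish at time $\theta(\lambda)$.
\item[(R2)] If $i\in U$ is barred and $U\setminus\{i\}$ is $\lambda$-valid, then $i$ finishes at time $\max\{w_i,\theta(\lambda)\}$.
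\item[(R3)] If $\core(U)=\{i\}$ and $i$ is barred, then $i$ finishes at time $w_i$.
\item[(R4)] If $\core(U)=\{b,i\}$, where $b$ is barred and $i$ is blank, then $i$ finishes at time $w_i$.
\end{enumerate}
Every job of $U$ whose completion time is not set by these rules is \emph{penalized}, and finishes at time $Z(U)$.
\end{definition}

A valid set contains no barred job, and its core is neither empty nor a single blank job. So at most one rule applies to $U$, and the job $i$ in (R2) is unique. Under (R1), feasibility follows from (ii). In all other cases at most one job $i$ is not penalized, and it finishes between $w_i$ and $Z(U)$, while $Z(U)\geq w(U)$. Hence $\cert$ is a coordination mechanism.

Informally, (R1) describes normal operation. By (R2), a machine offers its deadline to the jobs that are barred on it, and these offers expose any disagreement between labels. Rules (R3) and (R4) draw jobs to machines that have no label for lack of core jobs. Finally, the penalty drives all penalized jobs to a single machine, from which a core job can then escape. The following two lemmas make this precise.

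\begin{lemma}[Consensus is stable]\label{lem:stable}
If there is a label $\lambda$ such that $S_j$ is $\lambda$-valid on $j$ for every machine $j$, then $S$ is an equilibrium of $\cert$.
\end{lemma}

\begin{proof}
Every job has cost $\theta(\lambda)$. Suppose that job $i$ moves to another machine $j$, and let $U=S_j\cup\{i\}$. If (R1) applies to $U$, then $i$ is not a core job, because no proper superset of $\core(S_j)$ carries a label on $j$. So the label is still $\lambda$, and $i$ finishes at time $\theta(\lambda)$. If the completion time of $i$ is set by (R2), then it is at least $\theta(\lambda)$, since $U\setminus\{i\}=S_j$. It cannot be set by (R3) or (R4), since $\core(S_j)$ is nonempty and contains no barred job. In the remaining case $i$ is penalized. Thus the move is not profitable.
\end{proof}

\begin{lemma}[Only consensus is stable]\label{lem:only}
For every equilibrium $S$ of $\cert$ there is a label $\lambda$ such that $S_j$ is $\lambda$-valid on $j$ for every machine $j$.
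\end{lemma}

\begin{proof}
Call machine $j$ \emph{valid} if $S_j$ is valid on it, \emph{vacant} if $\core(S_j)=\emptyset$, \emph{open} if $\core(S_j)$ is a single job that is barred on $j$, and \emph{broken} otherwise. Call a core job \emph{prompt} if its cost equals its size. By~\eqref{eq:feasible}, no job can have a smaller cost, and each machine has at most one prompt job. By (ii), a valid machine has none.

\begin{claim}\label{claim:broken}
At most one machine is broken, and a broken machine has a penalized core job.
\end{claim}

\begin{proof}
A broken machine penalizes all its jobs except at most one. If it has only one core job, then that job is not barred, and no rule applies. So it has a penalized core job in either case. Now suppose that two machines $j\neq j'$ are broken, with $|S_j|\leq|S_{j'}|$. A penalized job $i\in S_j$ that moves to $j'$ finishes by time $Z(S_{j'}\cup\{i\})<Z(S_j)$, a contradiction.
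\end{proof}

\begin{claim}\label{claim:open}
No machine is open.
\end{claim}

\begin{proof}
A core job that is blank on an open machine must be prompt, because by (R4) it would become prompt by moving there. Suppose that some machine is open. By Lemma~\ref{lem:table}(a), there are then more than $3m/4$ prompt jobs. They lie on different machines, each of which is open or broken. Hence more than $3m/4-1\geq m/4$ machines are open. Every core job is blank on at least $3m/4$ machines, and therefore on an open one. So all $N$ core jobs are prompt, which is impossible since $N>m$.
\end{proof}

\begin{claim}\label{claim:offer}
Let $i$ be a core job that is not prompt, and let $j$ be a machine that is not broken and on which $i$ is barred. Then $j$ is valid, and the deadline of its label is at least the cost of $i$.
\end{claim}

\begin{proof}
By Claim~\ref{claim:open}, machine $j$ is vacant or valid, so $i\notin S_j$. If $j$ were vacant, then by (R3) job $i$ would become prompt by moving there. So $j$ is valid, with some label $\lambda'$. By (R2) and the equilibrium condition, $\max\{w_i,\theta(\lambda')\}$ is at least the cost of $i$. Since this cost exceeds $w_i$, the claim follows.
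\end{proof}

Every core job is barred on at least two machines, and hence on one that is not broken. A penalty exceeds all sizes and all deadlines, so by Claim~\ref{claim:offer} no core job is penalized. By Claim~\ref{claim:broken}, no machine is broken. Thus every machine is valid or vacant, all core jobs lie on valid machines, and none of them is prompt.

Let $\lambda$ be the label with the largest deadline among the labels of the valid machines, and let $X$ be the set of valid machines with this label. Deadlines are distinct, so Claim~\ref{claim:offer} gives the following:
\begin{equation}\label{eq:closed}
\text{if a core job lies on a machine of $X$ and is barred on $j$, then $j\in X$.}
\end{equation}
We now use the three parts of Lemma~\ref{lem:table}(b). Applying~\eqref{eq:closed} to one core job shows that $|X|\geq s$, so the machines of $X$ hold at least $s$ core jobs. None of these jobs is barred outside $X$, so fewer than $s$ machines lie outside $X$. Being valid or vacant, those machines hold at most $Cs$ core jobs in total. But more than $Cs$ core jobs are barred on any given machine, so one of them lies on a machine of $X$. By~\eqref{eq:closed}, every machine belongs to $X$.
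\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a size profile. Take $T$, $\kappa$ and $(U_1,\dots,U_m)$ from Lemma~\ref{lem:complete}, and then $\lambda$ and $S$ from Lemma~\ref{lem:table}(c). Every set $S_j$ satisfies (i). It also satisfies (iii), because covering depends only on the multiset of rounded sizes. Finally,
\[
w(S_j)\leq(1+\delta)\,q(S_j)\leq(1+\delta)(1+3\delta)T\leq(1+5\delta)T<\theta(\lambda),
\]
which is (ii). By Lemma~\ref{lem:stable}, $S$ is an equilibrium of $\cert$.

Now let $S'$ be any equilibrium. By Lemma~\ref{lem:only}, all its sets are $\lambda'$-valid for one label $\lambda'=(T',\kappa',\mu')$. Hence $\cost(S')=\theta(\lambda')\leq(1+6\delta)T'$. If we list the seats of $\lambda'$ first, then by (iii) the partition $S'$ satisfies $(T',\kappa')$. Lemma~\ref{lem:sound} gives $\opt>(1-7\delta)T'$. Since $\delta\leq\eps/30\leq1/30$, we conclude that
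\[
\frac{\cost(S')}{\opt}\leq\frac{1+6\delta}{1-7\delta}\leq1+17\delta\leq1+\eps.\qedhere
\]
\end{proof}

\section{Discussion and Future Directions}
\label{sec:discussion}

Theorem~\ref{thm:main} shows that locality and selfishness do not by themselves cost a constant factor on identical machines. A constant lower bound would have to rely on some further restriction. We discuss the natural candidates below.

\subsection{Mixed Equilibria and Dynamics}

Our mechanism excludes bad assignments by making them unstable. We make no claim about its mixed equilibria, or about the convergence of best responses. The mechanism of~\cite{CKN09} behaves well in both respects, which suggests the following question:
\begin{quote}
\emph{``Is a Price of Anarchy of $1+\eps$ still possible for mixed equilibria, or for mechanisms that induce potential games?''}
\end{quote}

\subsection{The Role of the Parameters}

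The bound $W$ ensures that there are few levels and few rounded sizes. The number of jobs determines the range of levels, the penalty, and the choice between the two densities in~\eqref{eq:p}. The proof of Lemma~\ref{lem:table} also relies on the identities being exactly $1,\dots,n$. We do not know whether the theorem extends to unbounded sizes, to an arbitrary unknown set of identities, or to anonymous jobs. The best PoA for a small number of machines remains open as well, even for $m=2$.

\subsection{Computational Aspects}

For fixed $\eps$, the table has polynomially many entries in $m$, and a random table is good with probability $1-o(1)$. Once it is drawn, the policies are deterministic and work for all size profiles. Evaluating them takes only table look-ups and comparisons with a constant number of patterns. It would be interesting to find an explicit table, and to determine how fast the best PoA tends to $1$ as $m$ grows.

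\begin{thebibliography}{99}

\bibitem{AH12} F.~Abed and C.-C.~Huang. Preemptive coordination mechanisms for unrelated machines. In \emph{Proceedings of ESA}, 2012.

\bibitem{AJM08} Y.~Azar, K.~Jain, and V.~Mirrokni. (Almost) optimal coordination mechanisms for unrelated machine scheduling. In \emph{Proceedings of SODA}, 2008.

\bibitem{Car13} I.~Caragiannis. Efficient coordination mechanisms for unrelated machine scheduling. \emph{Algorithmica}, 66(3), 2013. arXiv:1107.1814.

\bibitem{CKN09} G.~Christodoulou, E.~Koutsoupias, and A.~Nanavati. Coordination mechanisms. \emph{Theoretical Computer Science}, 410(36):3327--3336, 2009. Preliminary version in ICALP 2004.

\bibitem{Dickson13} L.~E.~Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. \emph{American Journal of Mathematics}, 35(4), 1913.

\bibitem{FH79} G.~Finn and E.~Horowitz. A linear time approximation algorithm for multiprocessor scheduling. \emph{BIT}, 19, 1979.

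\bibitem{Graham69} R.~L.~Graham. Bounds on multiprocessing timing anomalies. \emph{SIAM Journal on Applied Mathematics}, 17(2), 1969.

\bibitem{Graver75} J.~E.~Graver. On the foundations of linear and integer linear programming I. \emph{Mathematical Programming}, 9, 1975.

\bibitem{HS87} D.~S.~Hochbaum and D.~B.~Shmoys. Using dual approximation algorithms for scheduling problems: Theoretical and practical results. \emph{Journal of the ACM}, 34(1), 1987.

\bibitem{ILMS09} N.~Immorlica, L.~Li, V.~S.~Mirrokni, and A.~S.~Schulz. Coordination mechanisms for selfish scheduling. \emph{Theoretical Computer Science}, 410(17), 2009.

\bibitem{Kollias13} K.~Kollias. Nonpreemptive coordination mechanisms for identical machines. \emph{Theory of Computing Systems}, 53(3), 2013.

\bibitem{KKP10} A.~Korman, S.~Kutten, and D.~Peleg. Proof labeling schemes. \emph{Distributed Computing}, 22(4), 2010.

\bibitem{KP99} E.~Koutsoupias and C.~Papadimitriou. Worst-case equilibria. In \emph{Proceedings of STACS}, 1999.

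\bibitem{LLP11} K.~Lee, J.~Y.-T.~Leung, and M.~L.~Pinedo. Coordination mechanisms with hybrid local policies. \emph{Discrete Optimization}, 8(4), 2011.

\bibitem{Maskin99} E.~Maskin. Nash equilibrium and welfare optimality. \emph{Review of Economic Studies}, 66(1), 1999.

\bibitem{RRS06} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combinatorics, Probability and Computing}, 15, 2006.

\bibitem{WZ22} C.~Wang and G.~Zhang. Best cost-sharing rule design for selfish bin packing. arXiv:2204.09202, 2022.

\bibitem{Zhang26} L.~Zhang. The price of anarchy in scheduling games under mixed SPT--LPT coordination mechanisms: Exact and speed-dependent bounds. arXiv:2612.13182, 2026.

\end{thebibliography}

\appendix

\section{Technical Lemmas}

\begin{lemma}\label{lem:round}
Fix a level $T$ and a real $x>0$. Let $U_1,\dots,U_r$ be disjoint sets of jobs and let $\pi_1,\dots,\pi_r$ be patterns.
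\begin{enumerate}
\item[(a)] Suppose that each $U_a$ covers $\pi_a$. If the jobs can be assigned to $r$ machines with rounded loads at most $xT$, then the items can be packed into $r$ bins of capacity $x+\delta$.
\item[(b)] Suppose that $q(U_a)\leq T$ and that $\pi_a$ is the pattern of $U_a$, for each $a$. If the items can be packed into $r$ bins of capacity $x$, then the jobs can be assigned to $r$ machines with rounded loads at most $(x+2\delta)T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Match each large item to its own job of the corresponding rounded size, and put the item in the bin of that job's machine. If a machine holds small jobs of total rounded size $v$, let its bin take up to $\lceil v/(\delta T)\rceil$ blocks. By the definition of covering, this provides room for all blocks. The contents of a bin have size at most $x+\delta$.

(b) Put each large job on the machine of its item's bin. Let $b_a$ be the number of blocks in bin $a$. By the definition of the pattern of a set, the small jobs have total rounded size less than $\sum_a(b_a+1)\delta T$. Go through the machines in order, and give small jobs to machine $a$ until their rounded size reaches $(b_a+1)\delta T$ or none is left. This places all small jobs. Machine $a$ receives small jobs of total rounded size at most $(b_a+2)\delta T$, so its rounded load is at most $(x+2\delta)T$.
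\end{proof}

\begin{lemma}\label{lem:hall}
Consider a bipartite graph with $r$ vertices on each side and minimum degree at least $s\geq1$. If there is an edge between any $s$ vertices on the left and any $s$ vertices on the right, then the graph has a perfect matching.
\end{lemma}

\begin{proof}
Otherwise, by Hall's theorem, some set $X$ of left vertices has a neighborhood $Y$ with $|Y|<|X|$. By the degree bound, $|X|>|Y|\geq s$. No edge joins $X$ to a right vertex outside $Y$, so there are fewer than $s$ such vertices, that is, $|Y|>r-s$. Since $|Y|<r$, there is at least one such vertex. It has at least $s$ neighbors, all outside $X$. Hence $|X|\leq r-s<|Y|$, a contradiction.
\end{proof}

\end{document}
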